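\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf{u}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[A short proof of the Airy limit at a thin rough region]{A short proof of the Airy limit at a thin rough region between frozen and smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Johansson and Mason proved that the last path of the two-periodic Aztec diamond of size $n$ converges to the Airy process when the weight $a$ is a suitable negative power of $n$. We give a short proof, valid whenever $an\to\infty$ and $a^2n\to0$. It rests on an exact identity: the mean number of dimers of weight $a$ on a central line of the diamond is $na^2/(1+a^2)$.
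\end{abstract}
\maketitle

\section{Introduction}

The two-periodic Aztec diamond is a dimer model with two edge weights, $a$ and $b=1$, in which frozen, rough and smooth regions coexist. Its inverse Kasteleyn matrix was computed in \cite{CY} and brought into double integral form in \cite{CJ}. In \cite{BCJ} the dimers of weight $a$, the \emph{$a$-dimers}, were arranged into double edges, loops and long paths, and it was conjectured that the last path before the smooth region converges to the Airy process.

Johansson and Mason \cite{JM} proved this for $a\sim n^{-1+\gamma}$, where the rough region has width of order $an=n^\gamma$. Their theorem is stated for $0<\gamma<1/3$, and their introduction announces $0<\gamma<1/2$. They find the limit of the correlation kernel by steepest descent in the formula of \cite{CJ}. To pass from dimers to the path, they exclude backtracking dimers along several lines, and they compute the mean and the variance of the height function, the latter from fourfold contour integrals. For fixed $a$, Chhita, Dauvergne and Finn \cite{CDF} have since proved Airy line ensemble convergence for a different family of paths, which comes from Temperley's bijection.

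This article reproves the theorem of \cite{JM} under the assumptions $an\to\infty$ and $a^2n\to0$, which include all $0<\gamma<1/2$. The main simplification is to look at the horizontal and vertical lines through the centre of the diamond. A residue computation shows that each of them meets exactly $na^2/(1+a^2)$ $a$-dimers on average, so with high probability they meet none. This one event confines every path to a quadrant and fixes the height on the two lines. No backtracking estimate and no moment of the height function is then needed. The kernel asymptotics also become shorter, since we use a $2\times2$ matrix formula for which all contours can be circles.

We have not seen the identity for the central lines elsewhere. The other ingredients are adapted from earlier work. The reduction to a gap probability for one type of dimer is the strategy of \cite{JM}, and the Peierls bound follows \cite{BCJ}. The matrix formula is a version of the one found by Duits and Kuijlaars \cite{DK}. We check it by multiplying by the Kasteleyn matrix, as is done for related formulas in \cite{CJY,BB,BdT}, and the residue argument at the boundary comes from a remark in \cite[Section 2]{DK}. The saddle point argument is the usual passage from the discrete Bessel kernel to the Airy kernel, see \cite{O,PS}. All these steps are proved below. Apart from the definitions of the last path and of the Airy process, we quote only the Kasteleyn--Kenyon formula \eqref{kenyon}.

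Section \ref{sec:def} contains the definitions and the main result, Theorem \ref{main}, and reduces it to two propositions. In Section \ref{sec:form} we verify the formula for the inverse Kasteleyn matrix and state the limit of the kernel. Sections \ref{sec:double} and \ref{sec:single} treat the double and single integrals in this formula. In Section \ref{sec:central} we prove the identity for the central lines.

\section{Definitions and results}\label{sec:def}

\subsection{The model}
Let $n=4m$, $0<a<1$, $\vec e_1=(1,1)$ and $\vec e_2=(-1,1)$. The Aztec diamond graph $AD$ has white and black vertices
\begin{align*}
x(k,p)&=(2k+1,\,2p-2k), && 0\le k\le n-1,\quad k\le p\le k+n,\\
y(k,p)&=(2k,\,2p-2k+1), && 0\le k\le n,\quad k\le p\le k+n-1.
\end{align*}
These are the integer points of $[0,2n]^2$ with odd coordinate sum. We call $k$ the column of the vertex. Two vertices are adjacent if they differ by $\pm\vec e_1$ or $\pm\vec e_2$, and faces are labelled by their centres. A face $(i,j)$ with $i,j$ odd is an \emph{$a$-face} if $i+j\equiv2$ and a \emph{$b$-face} if $i+j\equiv0 \pmod 4$. Every edge borders exactly one such face, and is accordingly an $a$-edge of weight $a$ or a $b$-edge of weight $1$. Under $\P$, a perfect matching of $AD$ is chosen with probability proportional to the product of the weights of its edges, the \emph{dimers}.

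\subsection{The Kasteleyn matrix and dimer statistics}
Put $\rho_p=a$ for even $p$ and $\rho_p=1$ for odd $p$. Let $K$ be the matrix that maps a function $f$ on the white vertices to the function
\begin{equation}\label{K}
(Kf)(k,p)=\rho_p\big[f(k,p)+f(k,p+1)\big]-\rho_{p+1}\big[f(k-1,p)-f(k-1,p-1)\big]
\end{equation}
on the black vertices, where the first bracket is omitted for $k=n$ and the second for $k=0$. The brackets contain the right and the left neighbours of $y(k,p)$. Thus $K$ is the weighted adjacency matrix with exactly one minus sign around each square face, so it is a Kasteleyn matrix. By the theorems of Kasteleyn and Kenyon \cite{K}, it is invertible, and for distinct edges $e_i=(x_i,y_i)$,
\begin{equation}\label{kenyon}
\P(e_1,\dots,e_N\text{ are dimers})=\det\big(K(y_i,x_i)K^{-1}(x_i,y_j)\big)_{i,j=1}^N .
\end{equation}

\subsection{The Airy process}
Fix $t_1<\dots<t_d$ for the rest of the article. The extended Airy kernel is
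\begin{multline*}
K_{\Ai}(\tau,\xi;\tau',\xi')=\int_0^\infty e^{u(\tau'-\tau)}\Ai(\xi+u)\Ai(\xi'+u)\,du\\
-\frac{\ind_{\tau<\tau'}}{\sqrt{4\pi(\tau'-\tau)}}\exp\Big(-\frac{(\xi-\xi')^2}{4(\tau'-\tau)}-\frac{(\tau'-\tau)(\xi+\xi')}2+\frac{(\tau'-\tau)^3}{12}\Big).
\end{multline*}
It defines a determinantal point process on $\{t_1,\dots,t_d\}\times\R$ with a last particle on each line, and the positions of these particles are the values $A(t_1),\dots,A(t_d)$ of the Airy process \cite{PS,J}.

Let $\theta=2+\max_i|t_i|$. For $t,t'\in\{t_1,\dots,t_d\}$ define, with both lines oriented upwards,
\begin{equation}\label{calA}
\mathcal A(t,\alpha;t',\alpha')=\frac1{(2\pi i)^2}\int\limits_{\theta+i\R}\!d\zeta\int\limits_{-\theta+i\R}\!\frac{d\eta}{\zeta-\eta}\,
\frac{e^{\zeta^3/3-t'\zeta^2-\alpha'\zeta}}{e^{\eta^3/3-t\eta^2-\alpha\eta}}
-\ind_{t>t'}\frac{e^{-\frac{(\alpha-\alpha')^2}{4(t-t')}}}{\sqrt{4\pi(t-t')}} .
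\end{equation}
Then
\[
\mathcal A(t,\alpha;t',\alpha')=\frac{e^{2t^3/3+t\alpha}}{e^{2t'^3/3+t'\alpha'}}\,K_{\Ai}(t',\alpha'+t'^2;\,t,\alpha+t^2).
\]
For the Gaussian terms this is seen by expanding the exponent. For the double integral, write $(\zeta-\eta)^{-1}=\int_0^\infty e^{-u(\zeta-\eta)}du$, take $\zeta-t'$ and $t-\eta$ as new variables, and use $\Ai(\xi)=\frac1{2\pi i}\int_{\delta+i\R}e^{v^3/3-\xi v}dv$ for $\delta>0$. Conjugation and transposition do not change determinants. Hence $\mathcal A$ is a correlation kernel for the shifted point process, whose last particles are $A(t_i)-t_i^2$.

\subsection{Geometric definitions}\label{sec:geom}
We recall the construction in \cite[Section 2]{BCJ}. The height function is defined on the faces of $AD$, including the boundary faces, and equals $1$ at $(0,0)$. When an edge is crossed with its white vertex on the right, the height changes by $+3$ if the edge is a dimer and by $-1$ otherwise. In particular, the boundary face $(2i,0)$ has height $2i+1$. The \emph{$a$-height} is the restriction of the height to the $a$-faces.

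\emph{Squishing} dilates each $a$-face by a factor $2$ about its centre, so that each $b$-face shrinks to a point. An $a$-edge, oriented from its white vertex $x=(x_1,x_2)$ to its black vertex $y=(y_1,y_2)$, becomes the arrow $2(y-x)$ with midpoint $(y_1,x_2)$. Whenever we say that an $a$-edge meets a set, we refer to this arrow. Two $a$-dimers that give opposite arrows on the same segment form a \emph{double edge}. Across any other $a$-dimer the $a$-height increases by $4$ from left to right, and it changes nowhere else.

Remove the double edges. At each $b$-face equally many arrows enter and leave, and if there are four arrows they alternate between entering and leaving. In that case they are joined in pairs by the mirror rule of \cite{BCJ}; any other choice of pairing works equally well below. The arrows now form oriented \emph{loops} and \emph{paths}, in which consecutive dimers are joined by a vacant $b$-edge of $AD$. The $a$-height is constant along each side of a path. Paths start at the white vertices that lie on no $b$-face, namely $(4i+1,0)$ and $(4i+3,2n)$ for $0\le i<2m$. The path $\Gamma^b_{i,m}$ from $(4i+1,0)$ has $a$-height $4i$ on its left and $4i+4$ on its right. The \emph{last path} is $\Gamma^b_{m-1,m}$.

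\subsection{Coordinates and the rescaled last path}
We let $n\to\infty$ with $a=a(n)$ such that
\begin{equation}\label{regime}
an\to\infty,\qquad a^2n\to0 .
\end{equation}
As in \cite{JM}, set $c=a/(1+a^2)$, $p_n=(an)^{1/3}$ and $q_n=(n^2/a)^{1/3}$. Let $u_n$, written $n(1+\xi_c)$ there, be the largest even integer not exceeding $n(1-\frac12\sqrt{1-2c})$. By \eqref{regime},
\begin{equation}\label{un}
q_n=o(n),\qquad u_n=\tfrac n2+\tfrac{an}2+O(1).
\end{equation}
For $t\in\R$ let $2\ell=2\ell(t)$ be the even integer nearest to $tq_n$, rounding up in case of a tie, and let $\Lambda_t$ be the line $2\ell\vec e_2+\R\vec e_1$.

\begin{definition}
Let $\Gamma^*(t)$ be the largest $\xi$ such that the last path passes through $(u_n+\xi p_n)\vec e_1+2\ell\vec e_2$, with $\max\emptyset=-\infty$. Fix $\beta>0$. The function $\Gamma(t)$ of \cite{JM} is defined in the same way, except that the maximum is restricted to $\xi\le\beta\log n$ whenever such a $\xi$ exists.
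\end{definition}

\begin{theorem}\label{main}
Assume \eqref{regime}. For all $t_1<\dots<t_d$ and $\xi_1,\dots,\xi_d\in\R$,
\[
\lim_{n\to\infty}\P\big(\Gamma(t_i)\le\xi_i,\ 1\le i\le d\big)=\P\big(A(t_i)\le\xi_i+t_i^2,\ 1\le i\le d\big),
\]
and the same holds for $\Gamma^*$.
\end{theorem}

\subsection{Gaps of forward dimers and an event of high probability}
The \emph{central lines} are $\{n\}\times\R$ and $\R\times\{n\}$.

\begin{proposition}\label{central}
For every $n=4m$ and $0<a<1$, the expected number of $a$-dimers that meet a given central line is $na^2/(1+a^2)$.
\end{proposition}

This is proved in Section \ref{sec:central}. Let $\mathcal E$ be the event that no $a$-dimer meets a central line, and that no loop or double edge meets any of $\Lambda_{t_1},\dots,\Lambda_{t_d}$.

\begin{lemma}\label{peierls}
$\P(\mathcal E)=1-O(a^2n)$.
\end{lemma}
\begin{proof}
The first condition fails with probability at most $2a^2n$, by Proposition \ref{central}. A dimer in a loop or double edge lies on a cycle of $AD$ that alternates between $N\ge2$ $a$-dimers and $N$ vacant $b$-edges. For a fixed cycle this has probability at most $a^N$, because exchanging the dimers with the vacant edges is injective and multiplies the weight by $a^{-N}$. Every vertex has at most two edges of each kind, so a given $a$-edge lies on at most $4^N$ such cycles. It therefore belongs to a loop or double edge with probability at most $\sum_{N\ge2}(4a)^N=O(a^2)$. Only $O(n)$ $a$-edges meet the lines $\Lambda_{t_i}$.
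\end{proof}

The line $\Lambda_t$ meets only arrows of direction $\pm\vec e_2$, and it meets them at their midpoints. Call an $a$-edge \emph{forward} if its direction is $+\vec e_2$. The forward edge with midpoint $2j\vec e_1+2\ell\vec e_2\in\Lambda_t$ joins $x(k,2j)$ to $y(k,2j)$, where $k=j-\ell$. We define its \emph{position} $\alpha$ by
\begin{equation}\label{position}
2j=\tfrac n2+\tfrac{an}2+\alpha p_n .
\end{equation}
Let $Q=[0,n]^2$, and let $X(t)$ be the largest position of a forward dimer that meets $\Lambda_t\cap Q$. By \eqref{un}, the deterministic number $\delta_n=(\frac n2+\frac{an}2-u_n)/p_n$ tends to zero.

\begin{lemma}\label{last}
On $\mathcal E$ we have $\Gamma^*(t_i)=X(t_i)+\delta_n$ for $1\le i\le d$.
\end{lemma}
\begin{proof}
The $a$-edge from $(n+1,0)$ to $(n,1)$ meets a central line, so it is vacant. It separates the boundary face $(n,0)$, of height $n+1$, from the $a$-face $(n+1,1)$, which thus has height $n$. The central lines cross no $a$-dimer, so the $a$-height equals $n$ all along them.

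Let $t\in\{t_1,\dots,t_d\}$. The last path starts at $(n-3,0)$ and avoids the central lines, so it can meet $\Lambda_t$ only in $Q$. If no $a$-dimer meets $\Lambda_t\cap Q$, both sides of the claim are $-\infty$. Otherwise follow $\Lambda_t\cap Q$ from its end on a central line to the first $a$-dimer $e$. The $a$-height is $n$ on the side of $e$ from which we arrive. On $\mathcal E$, the dimer $e$ belongs to a path. This path avoids the central lines, so it starts at $(4i+1,0)$ for some $i\le m-1$, and the $a$-heights on its sides are $4i$ and $4i+4\le n$. Hence $i=m-1$, and we arrive on the right of $e$. So $e$ lies on the last path and is forward, and it realises both maxima.
\end{proof}

\begin{proposition}\label{gap}
Assume \eqref{regime}. If $\xi_{i,n}\to\xi_i\in\R$, then
\[
\P\big(X(t_i)\le\xi_{i,n},\ 1\le i\le d\big)\to\P\big(A(t_i)\le\xi_i+t_i^2,\ 1\le i\le d\big).
\]
\end{proposition}

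The proof is at the end of Section \ref{sec:form}.

\begin{proof}[Proof of Theorem \ref{main}]
For $\Gamma^*$, combine Lemmas \ref{peierls} and \ref{last} with Proposition \ref{gap}, taking $\xi_{i,n}=\xi_i-\delta_n$. In particular, $-\infty<\Gamma^*(t_i)\le\beta\log n$ with probability tending to one, and in that case $\Gamma(t_i)=\Gamma^*(t_i)$.
\end{proof}

\section{Formulas for the correlation kernel}\label{sec:form}

Index $2\times2$ matrices by $\eps,\eps'\in\{0,1\}$. If $f(k,2j+\eps)=z^j\phi_k(\eps)$ with $\phi_k\in\mathbb C^2$, then the right-hand side of \eqref{K} at $p=2j+\eps$ is the $\eps$ entry of $z^j(R\phi_k-L\phi_{k-1})$, where
\[
R(z)=\begin{pmatrix}a&a\\ z&1\end{pmatrix},\qquad L(z)=\begin{pmatrix}1&-1/z\\-a&a\end{pmatrix}.
\]
The transfer matrix
\[
M(z)=LR^{-1}=\frac1{a(1-z)}\begin{pmatrix}2&-a(1+1/z)\\-a(1+z)&2a^2\end{pmatrix}
\]
has determinant $-1/z$. By the Cayley--Hamilton theorem,
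\begin{equation}\label{CH}
zM(z)^2=I+\frac{2z}{c(1-z)}M(z),\quad\text{which is bounded near $0$ and near $\infty$.}
\end{equation}
On the annulus $a^2<|z|<a^{-2}$ let $\Delta(z)=\sqrt{1+a^2z}\sqrt{1+a^2/z}$, with principal roots, so that $\re\Delta>0$. There we have the spectral decomposition $M=\lambda F+\mu(I-F)$, with
\begin{equation}\label{spec}
\lambda=\frac{1+a^2+\Delta}{a(1-z)},\qquad \mu=-\frac1{z\lambda},\qquad
F=\frac I2+\frac1{2\Delta}\begin{pmatrix}1-a^2&-a(1+1/z)\\-a(1+z)&a^2-1\end{pmatrix}.
\end{equation}
The projection $F$ is analytic in the annulus. At $z=1$, $\lambda$ has a simple pole and $\mu$ a simple zero, and they have no other zeros or poles.

Let $\chi(z)=z^m(1-z)^{2m}$. Let $\Sigma_0$ be a circle about $0$ of radius less than $1$, and $\Sigma_1$ a small circle about $1$ that lies in the annulus and outside $\Sigma_0$. All circles are positively oriented.

\begin{theorem}[cf.\ \cite{DK}]\label{inverse}
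The entry $K^{-1}\big(x(k,2j+\eps),y(k',2j'+\eps')\big)$ is the $(\eps,\eps')$ entry of
\begin{multline}\label{G}
\frac{\ind_{k\ge k'}}{2\pi i}\oint_{\Sigma_0}\frac{dz}z\,R(z)^{-1}M(z)^{k-k'}z^{j-j'}\\
+\frac1{(2\pi i)^2}\oint_{\Sigma_0}\frac{dz}z\oint_{\Sigma_1}\frac{dw}{w-z}\,R(w)^{-1}F(w)\lambda(w)^{k-2m}M(z)^{2m-k'}\frac{\chi(z)\,w^j}{\chi(w)\,z^{j'}} .
\end{multline}
\end{theorem}
\begin{proof}
Fix the black vertex, and let $f(k,2j+\eps)$ be the stated entry of \eqref{G}, for all $k,j\in\Z$. Applied to $f$, the first term of \eqref{K} has the effect of deleting the factors $R^{-1}$ in \eqref{G}. The second replaces $R^{-1}$ by $-M$ and $k$ by $k-1$. Since $MF=\lambda F$, the double integrals cancel, and the single integrals leave $\delta_{kk'}\delta_{jj'}I$. It remains to check that the terms omitted from \eqref{K} at $k=0$ and $k=n$ vanish for this $f$.

At $k=0$ the omitted term has no single integral, since $k'\ge0$. Its double integral contains $F(w)\lambda(w)^{-2m}/\chi(w)$, which is analytic at $w=1$, so it is zero.

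At $k=n$ we have $2m\le j<4m$, and the omitted term is \eqref{G} without the factors $R^{-1}$. As $\mu^{2m}/\chi$ is analytic at $1$, we may replace $F(w)\lambda(w)^{2m}$ by $M(w)^{2m}$. By \eqref{CH}, the rational function
\[
M(w)^{2m}w^j/\chi(w)=\big(wM(w)^2\big)^m\,w^{j-2m}(1-w)^{-2m}
\]
has its only pole at $1$ and vanishes at infinity. The $w$-integral is therefore given by minus the residue at $w=z$, and this cancels the single integral.
\end{proof}

From now on $e$ and $e'$ are forward edges that meet $\Lambda_t\cap Q$ and $\Lambda_{t'}\cap Q$, where $t,t'\in\{t_1,\dots,t_d\}$. Their parameters are $\ell,j,k,\alpha$ and $\ell',j',k',\alpha'$. Since the midpoints lie in $Q$, we have $0\le j,k,j',k'\le2m$. Put $\sigma=p_n/2$, so that $\sigma\to\infty$ and
\begin{equation}\label{scales}
\sigma^3=\frac{am}2,\qquad q_n=\frac{4\sigma^2}a,\qquad \frac{a\ell}2=t\sigma^2+O(a),\qquad j=m+2\sigma^3+\sigma\alpha .
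\end{equation}
Define
\[
\kappa_e=(-1)^{m-j}(2/a)^{m+\ell}e^{-2t\sigma^2},\qquad
\mathcal K(e,e')=\sigma\,\frac{\kappa_e}{\kappa_{e'}}\,aK^{-1}\big(x(k,2j),y(k',2j')\big).
\]
By \eqref{kenyon}, these forward dimers form a determinantal process with kernel $\sigma^{-1}\mathcal K$.

\begin{theorem}\label{kernel}
Assume \eqref{regime}.
\begin{enumerate}
\item[(i)] $\mathcal K(e,e')-\mathcal A(t,\alpha;t',\alpha')\to0$, uniformly for $\alpha,\alpha'$ in bounded sets.
\item[(ii)] $\P(e\text{ is a dimer})\le C(\sigma^{-1}\exp(-\alpha)+a^2)$ for all large $n$ and all $e$ with $\alpha\ge0$.
\end{enumerate}
\end{theorem}

This is proved at the end of Section \ref{sec:single}. Here and below, constants may depend on $t_1,\dots,t_d$, and in case (i) on the bounded set.

\begin{proof}[Proof of Proposition \ref{gap}]
Fix $\alpha_0>\max(0,\xi_1,\dots,\xi_d)$. Let $E$ be the set of forward edges that meet some $\Lambda_{t_i}$ at a position in $(\xi_{i,n},\alpha_0]$. For large $n$ they all lie in $Q$, because $j=m+o(n)$ and $\ell=o(n)$. By inclusion--exclusion,
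\[
\P(\text{no dimer in }E)=\sum_{N\ge0}\frac{(-1)^N}{N!}\,\sigma^{-N}\sum_{e_1,\dots,e_N\in E}\det\big(\mathcal K(e_i,e_j)\big)_{i,j=1}^N .
\]
Positions on a line have spacing $1/\sigma$, so each term is a Riemann sum. By Theorem \ref{kernel}(i) it converges to the corresponding integral for $\mathcal A$, and by Hadamard's inequality it is at most $C^NN^{N/2}/N!$ in modulus. Hence $\P(\text{no dimer in }E)$ tends to the probability that the process with kernel $\mathcal A$ has no particle in $\bigcup_i\{t_i\}\times(\xi_i,\alpha_0]$. By Theorem \ref{kernel}(ii),
\[
0\le\P(\text{no dimer in }E)-\P\big(X(t_i)\le\xi_{i,n},\ 1\le i\le d\big)\le C\big(e^{-\alpha_0}+a^2n\big),
\]
with $C$ independent of $\alpha_0$. Let $n\to\infty$ and then $\alpha_0\to\infty$.
\end{proof}

\section{Asymptotics of the double integrals}\label{sec:double}

Let $\uu=(1,0)^T$, let $r(z)=(1,-a)/(1-z)$ be the first row of $aR(z)^{-1}$, and put
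\[
\nu=\mu/\lambda,\qquad H_e(z)=\lambda(z)^{2m-k}\chi(z)z^{-j}.
\]
We use the variables
\begin{equation}\label{vars}
z=-\tfrac a2\,e^{\zeta/\sigma},\qquad w=-\tfrac a2\,e^{\eta/\sigma},\qquad |\mathrm{Im}\,\zeta|,\ |\mathrm{Im}\,\eta|\le\pi\sigma,
\end{equation}
in which circles about the origin become vertical segments.

In \eqref{G}, take for $\Sigma_0$ the circle $\re\zeta=\theta$. Expand $\Sigma_1$ to the boundary of the annulus between the circles $\re\eta=-\theta$ and $|w|=1/a$. The only pole crossed is $w=z$, and we combine its residue with the single integral. This gives
\begin{equation}\label{split}
aK^{-1}\big(x(k,2j),y(k',2j')\big)=D+D_{\mathrm{out}}+S,
\end{equation}
where
\begin{align}
D&=\frac1{(2\pi i)^2}\oint\limits_{\re\zeta=\theta}\frac{dz}z\oint\limits_{\re\eta=-\theta}\frac{dw}{z-w}\,r(w)F(w)\big[F+\nu^{2m-k'}(I-F)\big](z)\,\uu\,\frac{H_{e'}(z)}{H_e(w)},\label{D}\\
D_{\mathrm{out}}&=\frac1{(2\pi i)^2}\oint\limits_{|z|=1/2}\frac{dz}z\oint\limits_{|w|=1/a}\frac{dw}{w-z}\,r(w)F(w)M(z)^{2m-k'}\uu\,\frac{\chi(z)z^{-j'}}{H_e(w)},\label{Dout}\\
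S&=\frac1{2\pi i}\oint\limits_{\re\zeta=0}\frac{dz}z\,r\big[\ind_{k\ge k'}\,\nu^{k-k'}(I-F)-\ind_{k<k'}F\big]\uu\,\frac{H_{e'}(z)}{H_e(z)} .\label{S}
\end{align}
In the last two terms we have also changed the radius of the $z$-circle, which crosses no singularity.

\begin{lemma}\label{local}
Uniformly for $|\re\zeta|\le\theta$ and for all $e$,
\begin{gather}
r(z)=\uu^T+O(a),\qquad F(z)=O(1),\qquad F(z)\uu=\uu+O(a),\qquad \nu(z)=O(a),\label{amp}\\
H_e(z)=\kappa_e\exp\Big(\Phi_t(\zeta)-\alpha\zeta+O\big(a^2n(1+|\alpha|)\big)\Big),\label{H}
\end{gather}
where
\[
\Phi_t(\zeta)=2\sigma^3\Big(\sinh\frac\zeta\sigma-\frac\zeta\sigma\Big)-2t\sigma^2\Big(\cosh\frac\zeta\sigma-1\Big).
\]
Moreover $\Phi_t(\zeta)\to\zeta^3/3-t\zeta^2$ locally uniformly, and for large $n$,
\begin{equation}\label{gauss}
\pm\re\Phi_t(\pm\theta+iv)\le C-v^2/3,\qquad |v|\le\pi\sigma .
\end{equation}
\end{lemma}
\begin{proof}
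Write $s=e^{\zeta/\sigma}$, so that $z=-as/2$ and $|s|\to1$. Then $\Delta=1-a/s+O(a^2)$, and \eqref{spec} gives
\begin{equation}\label{lambda}
\lambda=\frac2a\exp\Big(-\frac a2(s+s^{-1})+O(a^2)\Big)
\end{equation}
as well as \eqref{amp}. Also $(1-z)^{2m}=\exp(ams+O(a^2n))$. Since $2m-k=m+\ell-(j-m)$, we obtain
\[
H_e(z)=(-s)^{m-j}\Big(\frac2a\Big)^{m+\ell}\exp\Big(\frac{am}2(s-s^{-1})-\frac{a\ell}2(s+s^{-1})+O\big(a^2n+a|j-m|\big)\Big).
\]
Inserting \eqref{scales}, and using $a\le a\sigma\le a\sigma^3\le a^2n$, gives \eqref{H}. The limit of $\Phi_t$ follows from Taylor's formula. For real $\vartheta$ and $v$,
\[
\re\Phi_t(\vartheta+iv)=\Phi_t(\vartheta)-2\sigma^2\Big(1-\cos\frac v\sigma\Big)\Big(\sigma\sinh\frac\vartheta\sigma-t\cosh\frac\vartheta\sigma\Big).
\]
The last factor tends to $\vartheta-t$, which is at least $2$ for $\vartheta=\theta$ and at most $-2$ for $\vartheta=-\theta$. Now \eqref{gauss} follows from
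\begin{equation}\label{cos}
2\sigma^2\big(1-\cos(v/\sigma)\big)\ge v^2/3,\qquad |v|\le\pi\sigma. \qedhere
\end{equation}
\end{proof}

We refer to the two settings of Theorem \ref{kernel} as case (i), where $\alpha,\alpha'$ are bounded, and case (ii), where $e=e'$ and $\alpha\ge0$.

\begin{proposition}\label{double}
In case (i), $\sigma\kappa_e\kappa_{e'}^{-1}D$ equals the double integral term of \eqref{calA} plus $o(1)$, uniformly. In case (ii), $\sigma|D|\le C\exp(-\alpha)$. In both cases $\sigma\kappa_e\kappa_{e'}^{-1}D_{\mathrm{out}}=O(a^{m/2})$.
\end{proposition}
\begin{proof}
Since $k'\le2m$, the scalar $r(w)F(w)[\cdots]\uu$ in \eqref{D} is $1+O(a)$ by \eqref{amp}. In the variables \eqref{vars},
\[
\sigma\,\frac{dz}z\,\frac{dw}{z-w}=\frac{d\zeta\,d\eta}{\sigma\big(e^{(\zeta-\eta)/\sigma}-1\big)} .
\]
The denominator has modulus at least $2\theta$ and tends to $\zeta-\eta$ locally uniformly. By \eqref{H} and \eqref{gauss}, the integrand of $\sigma\kappa_e\kappa_{e'}^{-1}D$ at $\zeta=\theta+iv$, $\eta=-\theta+iv'$ is bounded by
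\[
C\exp\Big(-\frac{v^2+v'^2}3-\theta(\alpha+\alpha')+Ca^2n\,(|\alpha|+|\alpha'|)\Big).
\]
As $\theta\ge2$ and $a^2n\to0$, this gives the bound in case (ii). In case (i) the integrand converges to that of \eqref{calA}, uniformly for bounded $v,v'$, and the bound controls the tails.

Now consider \eqref{Dout}. On $|z|=1/2$ we have $\|M(z)\|\le C/a$ and $|\chi(z)z^{-j'}|\le C^n$. On $|w|=1/a$ we have $\Delta=1+O(a)$, so $r$ and $F$ are bounded and $|\lambda|\ge1$. Hence $|H_e(w)|^{-1}\le|w^j/\chi(w)|\le C^na^{3m-j}$, and
\[
|D_{\mathrm{out}}|\le C^na^{m+k'-j}.
\]
In both cases $k'-j=j'-j-\ell'=o(n)$ and $\sigma|\kappa_e/\kappa_{e'}|\le a^{-o(n)}$. Since $a\to0$, the claim follows.
\end{proof}

\section{Asymptotics of the single integral}\label{sec:single}

\begin{proposition}\label{single}
In case (i), uniformly,
\[
\sigma\frac{\kappa_e}{\kappa_{e'}}S=-\ind_{t>t'}\frac{e^{-\frac{(\alpha-\alpha')^2}{4(t-t')}}}{\sqrt{4\pi(t-t')}}+o(1).
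\]
In case (ii), $S=O(a^2)$.
\end{proposition}
\begin{proof}
In case (ii) the integrand of \eqref{S} is $r(I-F)\uu$, and we move the contour to $|z|=1/2$. There $\Delta=1+O(a^2)$, so $(I-F)\uu=(O(a^2),O(a))^T$, while $r=(O(1),O(a))$. Hence $S=O(a^2)$.

In case (i), \eqref{scales} gives $k-k'=2(t'-t)\sigma^2/a+O(\sigma)$. At $\zeta=iv$ we have $\sigma\,dz/z=i\,dv$ and, by \eqref{H},
\begin{equation}\label{ratio}
\frac{\kappa_e}{\kappa_{e'}}\frac{H_{e'}(z)}{H_e(z)}=\exp\Big(-2(t-t')\sigma^2\Big(1-\cos\frac v\sigma\Big)+i(\alpha-\alpha')v+o(1)\Big).
\end{equation}

If $t>t'$, then $k<k'$ for large $n$. By \eqref{amp}, \eqref{cos} and dominated convergence,
\[
\sigma\frac{\kappa_e}{\kappa_{e'}}S=-\frac1{2\pi}\int_\R e^{-(t-t')v^2+i(\alpha-\alpha')v}\,dv+o(1),
\]
which is the stated Gaussian.

If $t<t'$, then $k-k'\ge\sigma^2$ for large $n$. By \eqref{amp} and \eqref{ratio}, the left-hand side is at most $\sigma(Ca)^{\sigma^2}e^{C\sigma^2}$ in modulus, which tends to zero.

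If $t=t'$, then $\kappa_e/\kappa_{e'}=\pm1$ and $k-k'=j-j'=O(\sigma)$. By \eqref{lambda},
\[
H_{e'}/H_e=(\lambda z)^{j-j'}=(-e^{iv/\sigma})^{j-j'}\big(1+O(a\sigma)\big).
\]
For $j\ge j'$ the integrand of \eqref{S} is $O(a)$, by \eqref{amp}. For $j<j'$ it is $-(-e^{iv/\sigma})^{j-j'}+O(a\sigma)$, and the first term integrates to zero. In either case $\sigma S=O(a\sigma^2)=O(a^2n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
Insert Propositions \ref{double} and \ref{single} into \eqref{split}. For $e=e'$, the left-hand side of \eqref{split} is the probability that $e$ is a dimer.
\end{proof}

\section{The $a$-dimers on the central lines}\label{sec:central}

\begin{proof}[Proof of Proposition \ref{central}]
Reflection in the main diagonal preserves the weights and exchanges the central lines, so we consider $\{n\}\times\R$. An $a$-dimer meets this line exactly when its black vertex is one of $y(2m,2j+\eps)$, $m\le j<3m$. Such a vertex is covered by an $a$-dimer if $\eps=0$ and it is matched to the right, or if $\eps=1$ and it is matched to the left.

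By \eqref{kenyon}, the probability that $y$ is matched to the right is the sum of $K(y,x)K^{-1}(x,y)$ over its two right neighbours $x$. This is the first term of \eqref{K}, which deletes the factors $R^{-1}$ in \eqref{G}. For $y=y(2m,2j+\eps)$ the probability is therefore the $(\eps,\eps)$ entry of
\[
P_j=I+\frac1{(2\pi i)^2}\oint_{\Sigma_0}\frac{dz}z\oint_{\Sigma_1}\frac{dw}{w-z}\,F(w)\Big(\frac{1-z}{1-w}\Big)^{2m}\Big(\frac wz\Big)^{j-m}.
\]
We sum over $j$ using
\[
\frac1z\sum_{j=m}^{3m-1}\Big(\frac wz\Big)^{j-m}=\frac{(w/z)^{2m}-1}{w-z}.
\]
The term $-1$ gives an integrand that is analytic inside $\Sigma_0$, and contributes nothing. With $g(z)=(1/z-1)^{2m}$ we get
\[
\sum_jP_j=2mI+\frac1{2\pi i}\oint_{\Sigma_1}\frac{F(w)}{g(w)}\Big(\frac1{2\pi i}\oint_{\Sigma_0}\frac{g(z)\,dz}{(z-w)^2}\Big)dw .
\]
The function $g$ is analytic and bounded outside $\Sigma_0$, so the inner integral equals $-g'(w)$. Since $g'/g$ has a simple pole at $1$ with residue $2m$,
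\[
\sum_jP_j=2m\big(I-F(1)\big),\qquad F(1)=\frac1{1+a^2}\begin{pmatrix}1&-a\\-a&a^2\end{pmatrix}.
\]
The expected number of $a$-dimers on the line is thus
\[
2m\big(1-F(1)_{00}\big)+2mF(1)_{11}=\frac{na^2}{1+a^2}. \qedhere
\]
\end{proof}

\end{document}
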